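\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\EXP}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\begin{center}
{\Large\bfseries A short proof of the uniform convergence rates\\[3pt]
for kernel estimators of a stationary density}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the kernel estimator of the stationary density of a Markov chain on a
compact set $S\subset\R^d$. Cholaquidis, Fraiman, Mordecki and Papalardo obtained
an exponential bound and almost sure rates for its uniform error, and used them to
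estimate level sets from a reflected Brownian motion with drift. Their argument
rests on a Bernstein inequality for mixing processes. We give a short proof that
quotes no concentration inequality. The tail bound comes from applying
$1-v\leq e^{-v}$ to a positive solution of Poisson's equation. The proof treats all
initial distributions at once, and it removes one hypothesis and two of the three
terms of the original bound. We also show that the Lipschitz condition on the
density must be understood on all of $\R^d$, and we give the corresponding result
for densities that jump at the boundary of $S$.
\end{abstract}

\section{Introduction}

Given $n$ consecutive positions of a Markov chain in a compact set
$S\subset\R^d$, we want to estimate its stationary density $g$ uniformly on $S$. A
uniform bound is what is needed to recover the level sets $\{g>\lambda\}$. In
ecology, $S$ models the home range of a tracked animal and a level set models its
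core area.

This problem was studied by \citet{cfmp}, who describe the movement by a reflected
Brownian motion with drift (RBMD). Their main result, Theorem~1, gives uniform
rates for the kernel estimator along any chain that converges to equilibrium
geometrically fast, uniformly in the starting point. Their level set results are
derived from it. Its proof passes from ergodicity to $\varphi$-mixing through a
result of \citet{cd05}, controls the non-stationary means and moments of the
summands, and applies the inequality of \citet{collomb} on a finite net, with a
growing block length. Related uniform bounds have been obtained with empirical
process methods by \citet{adp} and \citet{bp}.

The difficulty lies in the tail bound at a single point. With bandwidth $h$, the
theorem needs an exponent of order $nh^d\delta^2$ for a deviation of size
$\delta$. The short proofs of concentration for Markov chains that we know do not
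reach this order. The Hoeffding inequalities of \citet{go} and \citet{kachaiev}
give $nh^{2d}\delta^2$, and the elementary Bernstein-type inequality of \citet{hl}
gives $nh^{3d/2}\delta^2$. Inequalities of the right order have been proved by
spectral perturbation \citep{lezaud,paulin}, by regeneration \citep{adamczak}, by
resolvent estimates \citep{zhu} and, for finite chains, by splitting the sample
into subsequences and using $L^2$ contraction \citep{cllm,ssv}. Quoting one of
these in place of Collomb's inequality leaves the work in the quoted result. The
$L^2$ methods also need a further step to allow an arbitrary initial distribution.

The contribution of this paper is a proof of the theorem that starts from the
definition of ergodicity and needs none of these tools. Its two ingredients are
classical. One is the exponential martingale that \citet{dv} attach to a positive
function $u$; see \citet{cerf} for a recent non-asymptotic use. The other is
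Poisson's equation, which \citet{go} used for their Hoeffding inequality. We take
for $u$ an affine function of the solution of Poisson's equation. This is, in
essence, the first order approximation to the eigenfunction studied in the spectral
method. The martingale then controls the sum of interest with each term divided by
$u$. The step that we have not found in earlier work is to remove this weight path
by path, which is possible because the kernel is non-negative and $u$ is close
to~$1$. No variance or moment generating function of the original sum has to be
estimated.

\subsection{Roadmap}

Section~\ref{setup} fixes the notation and the ergodicity assumption.
Section~\ref{est} states the pointwise inequality (Lemma~\ref{lem}) and the uniform
result (Theorem~\ref{main}), and then treats densities that do not vanish on the
boundary (Proposition~\ref{border}). Section~\ref{examples} gives two examples. The
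whole proof of Theorem~\ref{main} is in Appendix~A, and Proposition~\ref{border} is
proved in Appendix~B. We do not revisit the results of \citet{cfmp} on $r$-convex
hulls, level sets of fixed content, or the drift.

\section{Geometrically ergodic chains}\label{setup}

\subsection{Notation}

We write $\mu_L$ for Lebesgue measure on $\R^d$, $\mathcal{B}(x,r)$ for the closed
Euclidean ball, and $\omega_d=\mu_L(\mathcal{B}(0,1))$. The set $S\subset\R^d$ is
compact, and $B(S,r)=\bigcup_{x\in S}\mathcal{B}(x,r)$.

Throughout, $\{X_n\}_{n\geq0}$ is a time-homogeneous Markov chain on $S$ with an
arbitrary initial distribution. For a bounded Borel function $f$ and a probability
$\pi$ on $S$, put
\[
Pf(x)=\EXP_x f(X_1),\qquad \pi f=\int_S f\,d\pi,\qquad
\pi_nf=\frac1n\sum_{i=1}^n f(X_i).
\]

\subsection{Ergodic properties}

We keep the terminology of \citet{cfmp}. The following property is also known as
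uniform ergodicity.

\begin{definition}
The chain is \emph{geometrically ergodic}, with stationary distribution $\pi$ and
constants $\gamma>0$ and $0<\rho<1$, if
\begin{equation}\label{ge}
|\prob_x(X_k\in E)-\pi(E)|\leq\gamma\rho^k
\end{equation}
for every $k\geq1$, every $x\in S$ and every Borel set $E\subset S$. In this case
we put $\tau=1+\gamma\rho/(1-\rho)$.
\end{definition}

The motivating example is an RBMD with Lipschitz drift in a bounded $C^2$ domain,
observed at equally spaced times; see Propositions~1 and~2 of \citet{cfmp}. We use
this fact only as an illustration.

\section{Estimation of the stationary distribution}\label{est}

Let $K\colon\R^d\to[0,\infty)$ be a bounded Lipschitz function with $\int K=1$ and
$\kappa=\int\|v\|K(v)\,dv<\infty$. Let $k_1$ be its maximum and $R$ its Lipschitz
constant. With $K_h(x)=h^{-d}K(x/h)$, the estimator is
\[
\hat g_n(x)=\frac1n\sum_{i=1}^nK_h(x-X_i).
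\]
It is an average of non-negative terms whose mean is much smaller than their
maximum. The natural tool is therefore a multiplicative Chernoff bound. Bounds of
this form are known, see for instance \citet{cllm}; the point of the next lemma is
its proof.

\begin{lemma}\label{lem}
Assume \eqref{ge}. Let $b,q>0$, and let $f\colon S\to[0,b]$ be a Borel function
with $\pi f\leq q$. Then, for all $n\geq1$ and $0<\delta\leq q$,
\[
\prob\big(|\pi_nf-\pi f|\geq\delta\big)\leq
3\exp\Big(-\frac{n\delta^2}{12\tau bq}\Big).
\]
\end{lemma}

\begin{theorem}\label{main}
Assume \eqref{ge}, and suppose that $\pi$ has a Lipschitz density $g$ with respect
to Lebesgue measure on $\R^d$. Let $C_g$ be its Lipschitz constant and
$g_1=\max_S g$, and put
\[
A_1=12\tau k_1g_1,\qquad A_2=2R+\kappa C_g,\qquad c=2\mu_L(S)/\omega_d.
\]
\begin{itemize}
\item[a)] For all $n\geq1$, $h>0$ and $0<\delta\leq g_1$,
\begin{equation}\label{finite}
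\prob\Big(\sup_S|\hat g_n-g|>\delta+A_2h\Big)\leq
\frac{3\mu_L\big(B(S,h^{d+2})\big)}{\omega_d\,h^{d(d+2)}}
\exp\Big(-\frac{nh^d\delta^2}{A_1}\Big).
\end{equation}
\item[b)] Let $h=h_n$, $\alpha_n$ and $\beta_n$ be positive sequences with
$\beta_n\to\infty$, $\beta_nh_n\to0$ and $\alpha_n\beta_n\to0$. For every
$\epsilon>0$ there is an $n_1$, specified in \eqref{n1}, such that for $n>n_1$
\begin{equation}\label{rate}
\prob\Big(\beta_n\sup_S|\hat g_n-g|>\epsilon\Big)\leq
3c\exp\Big(-\epsilon\alpha_n\frac{nh^d}{4\beta_n}-d(d+2)\log h\Big).
\end{equation}
\item[c)] If in addition $\alpha_nnh^d/(\beta_n\log n)\to\infty$, then
$\beta_n\sup_S|\hat g_n-g|\to0$ a.s.
\end{itemize}
\end{theorem}

\begin{remark}
Parts b) and c) contain Theorem~1 of \citet{cfmp}. That statement also assumes
$\log(n)/\beta_n\to0$, and its bound is the right hand side of \eqref{rate} plus
two non-negative terms, $C\beta_n/(nh^d)+C'h\beta_n$.
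\end{remark}

\begin{remark}
For $h=(\log n/n)^{1/(d+2)}$ and $\delta=h\sqrt{(d+2)A_1}$, the right hand side of
\eqref{finite} is $\mathcal{O}(n^{-2})$. By the Borel--Cantelli lemma,
\[
\limsup_{n\to\infty}\Big(\frac{n}{\log n}\Big)^{1/(d+2)}\sup_S|\hat g_n-g|
\leq A_2+\sqrt{(d+2)A_1}\quad\text{a.s.}
\]
\end{remark}

Write $G_f(\lambda)=\{x\in S\colon f(x)>\lambda\}$, and let $d_H$ be the Hausdorff
distance. If $s=\sup_S|\hat g_n-g|$, then both $G_{\hat g_n}(\lambda)$ and
$G_g(\lambda)$ contain $G_g(\lambda+s)$ and are contained in $G_g(\lambda-s)$. So
the rate passes to the level sets.

\begin{corollary}
Assume the hypotheses of Theorem~\ref{main}~c). If $0<\lambda<g_1$ and
$d_H(G_g(\lambda-s),G_g(\lambda+s))=\mathcal{O}(s)$ as $s\downarrow0$, then
$\beta_n\,d_H(G_{\hat g_n}(\lambda),G_g(\lambda))\to0$ a.s.
\end{corollary}

\subsection{Estimation near the boundary}

In Theorem~\ref{main} the density is Lipschitz on $\R^d$, so it vanishes on
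$\partial S$. The statement in \citet{cfmp} does not say on which set the
Lipschitz condition holds, but their bound on the bias requires this reading.
Part~iv) below shows that their statement would be false if the condition were
imposed only on $S$, and parts i)--iii) give what is true in that case. Put
\[
m_h(x)=\int_SK_h(x-z)\,dz.
\]
Dividing by $m_h$ is a standard boundary correction when $S$ is known; see
\citet{jones}.

\begin{proposition}\label{border}
Assume \eqref{ge}, and suppose that $\pi$ has a density $g$ which is zero outside
$S$ and whose restriction to $S$ is Lipschitz with constant $C_g$.
\begin{itemize}
\item[i)] Theorem~\ref{main} holds with $\hat g_n-m_hg$ in place of $\hat g_n-g$.
\end{itemize}
Suppose further that $h_n,\alpha_n,\beta_n$ satisfy the conditions in b) and c).
\begin{itemize}
\item[ii)] For every compact $E\subset\operatorname{int}(S)$,
$\beta_n\sup_E|\hat g_n-g|\to0$ a.s.
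\item[iii)] If $K(0)>0$ and $S$ is a union of closed balls of a fixed radius
$r_0>0$, then $\beta_n\sup_S|\hat g_n/m_h-g|\to0$ a.s.
\item[iv)] If $g=0$ on $\partial S$, then $g$ is Lipschitz on $\R^d$ with constant
$C_g$. Otherwise there is an $x\in S$ with $g(x)>0$ such that, whenever $K$ is
even, $\limsup_n\hat g_n(x)\leq g(x)/2$ a.s.
\end{itemize}
\end{proposition}

Thus, for an even kernel and such sequences, Theorem~\ref{main} covers every
density that is Lipschitz on $S$ and for which $\hat g_n$ is uniformly consistent
on $S$.

\section{Examples}\label{examples}

\subsection{Independent uniform observations}

Let the $X_i$ be independent and uniform on $S=[0,1]$, and let
$K(v)=\max\{1-|v|,0\}$. The sequences $h_n=n^{-1/3}$, $\alpha_n=n^{-1/4}$ and
$\beta_n=n^{1/6}$ satisfy the conditions in b) and c), as well as
$\log(n)/\beta_n\to0$. The density is constant on $S$, but $m_h(0)=1/2$ for
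$h\leq1$. Hence $\hat g_n(0)\to1/2$ a.s., while $g(0)=1$.

\subsection{Reflected Brownian motion with drift}

Let $S$ be the closure of a bounded $C^2$ domain, and observe at integer times the
RBMD in $S$ with drift $-x$. Its stationary density is proportional to
$e^{-\|x\|^2}$ on $S$, so it jumps at $\partial S$. Take a Gaussian kernel and
sequences as in b) and c). By Proposition~\ref{border}, $\hat g_n$ has error
$o(1/\beta_n)$ on compact subsets of the interior, but it is not uniformly
consistent on $S$. The corrected estimator $\hat g_n/m_h$ has error $o(1/\beta_n)$
on all of $S$.

\section{Appendix A}

This appendix contains the complete proof of the main result.

\begin{proof}[Proof of Lemma~\ref{lem}]
Let $p=\pi f$. Integrating \eqref{ge} with $E=\{f>s\}$ over $s\in[0,b]$ gives
$|P^kf-p|\leq b\gamma\rho^k$ for $k\geq1$, and clearly $|f-p|\leq b$. So the series
$w=\sum_{k\geq0}(P^kf-p)$ converges uniformly, $|w|\leq\tau b$, and $w$ solves
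Poisson's equation $w-Pw=f-p$. Fix a sign $\pm$ and put
\[
t=\frac{\delta}{4\tau bq},\qquad \theta=1+\frac{\delta}{2q},\qquad
u=1+t(\tau b\pm w),\qquad V=\pm\frac{t(f-p)}{u}.
\]
Then $1\leq u\leq\theta\leq3/2$, and
\[
Pu=(1-V)u\leq e^{-V}u.
\]
Let $M_k=u(X_{k+1})\exp\big(\sum_{i=1}^kV(X_i)\big)$ for $k\geq0$. By the Markov
property and the last inequality, $\EXP(M_k\mid X_0,\dots,X_k)\leq M_{k-1}$ for
$k\geq1$. Hence
\begin{equation}\label{dv}
\EXP\,e^{n\pi_nV}\leq\EXP M_n\leq\EXP M_0\leq3/2.
\end{equation}

Since $f$ and $p$ are non-negative and $1\leq u\leq\theta$, we have
$V\geq t(f/\theta-p)$ for the sign $+$, and $V\geq t(p/\theta-f)$ for the sign
$-$. In both cases, on the event $\{\pm(\pi_nf-p)\geq\delta\}$,
\[
\pi_nV\geq t\Big(\frac{p+\delta}{\theta}-p\Big)
=\frac{t\delta}{\theta}\Big(1-\frac{p}{2q}\Big)\geq\frac{t\delta}{3}.
\]
By \eqref{dv} and Markov's inequality, this event has probability at most
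$\frac32e^{-nt\delta/3}$. Adding the bounds for the two signs proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
a) Let $\bar g_h(y)=\int K_h(y-z)\,\pi(dz)$ and $F=\hat g_n-\bar g_h$. For any
$y\in\R^d$, the function $f=K_h(y-\cdot)$ satisfies $0\leq f\leq k_1h^{-d}$ and
$\pi f=\bar g_h(y)\leq g_1$. So Lemma~\ref{lem} gives
\[
\prob(|F(y)|\geq\delta)\leq3e^{-nh^d\delta^2/A_1}.
\]
Both $\hat g_n$ and $\bar g_h$ are averages of translates of $K_h$, so $F$ is
Lipschitz with constant $2Rh^{-d-1}$. Put $r=h^{d+2}$. If $|F(x)|>\delta+2Rh$ for
some $x\in S$, then $|F|\geq\delta$ on the whole ball
$\mathcal{B}(x,r)\subset B(S,r)$. Therefore, by Fubini's theorem,
\begin{equation}\label{stoch}
\begin{split}
\omega_dr^d\,\prob\Big(\sup_S|F|>\delta+2Rh\Big)
&\leq\EXP\,\mu_L\{y\in B(S,r)\colon|F(y)|\geq\delta\}\\
&\leq3\mu_L\big(B(S,r)\big)\,e^{-nh^d\delta^2/A_1}.
\end{split}
\end{equation}
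This proves \eqref{finite}, because the bias satisfies
\begin{equation}\label{bias}
|\bar g_h(x)-g(x)|\leq\int_{\R^d}K(v)\,|g(x-hv)-g(x)|\,dv\leq\kappa C_gh.
\end{equation}

b) Take $\delta=\epsilon/(2\beta_n)$, and choose $n_1$ such that, for $n>n_1$,
\begin{equation}\label{n1}
A_2h\leq\delta\leq g_1,\qquad A_1\alpha_n\beta_n\leq\epsilon,\qquad
\mu_L\big(B(S,h^{d+2})\big)\leq2\mu_L(S).
\end{equation}
The last condition can be met because $h\to0$, the compact sets $B(S,r)$ decrease
to $S$ as $r\downarrow0$, and $\mu_L(S)>0$ since $\pi$ has a density. Now
$\delta+A_2h\leq\epsilon/\beta_n$ and
$\delta^2/A_1\geq\epsilon\alpha_n/(4\beta_n)$, so \eqref{finite} gives
\eqref{rate}.

c) Since $\alpha_n/\beta_n\to0$, the extra hypothesis implies that, for large $n$,
$nh^d\geq1$ and $\epsilon\alpha_nnh^d/(4\beta_n)\geq(d+4)\log n$. The right hand
side of \eqref{rate} is then at most $3c\,n^{-(d+4)}n^{d+2}=3c\,n^{-2}$. Apply the
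Borel--Cantelli lemma with $\epsilon=1,1/2,1/3,\dots$
\end{proof}

\section{Appendix B}

\begin{proof}[Proof of Proposition~\ref{border}]
i) The proof of \eqref{stoch} uses no property of $g$ other than $g\leq g_1$. It is
therefore enough to replace \eqref{bias} by
\[
|\bar g_h(x)-m_h(x)g(x)|\leq\int_SK_h(x-z)\,|g(z)-g(x)|\,dz\leq\kappa C_gh,
\qquad x\in S.
\]

ii) Let $s>0$ be the distance from $E$ to the complement of $S$. For $x\in E$,
\[
0\leq1-m_h(x)\leq\int_{\|v\|\geq s/h}K(v)\,dv\leq\kappa h/s.
\]
The claim follows from i) and $\beta_nh\to0$.

iii) Choose $a>0$ such that $K\geq K(0)/2$ on $\mathcal{B}(0,2a)$, and let
$h\leq r_0/a$. Each $x\in S$ lies in a ball of radius $r_0$ contained in $S$.
Shrinking this ball towards $x$ gives a ball of radius $ah$ contained in
$S\cap\mathcal{B}(x,2ah)$. Hence $m_h\geq\omega_da^dK(0)/2$ on $S$, and the claim
follows from i) on dividing by $m_h$.

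iv) Suppose that $g=0$ on $\partial S$. If $x\in S$ and $y\notin S$, the segment
from $x$ to $y$ contains a point $z\in\partial S$, and
$|g(x)-g(y)|=|g(x)-g(z)|\leq C_g\|x-y\|$. So $g$ is Lipschitz on $\R^d$.

Suppose instead that $g(x_0)>0$ for some $x_0\in\partial S$. Take $z\notin S$, and
let $x$ be a point of $S$ nearest to $z$. Since $\|x-x_0\|\leq2\|z-x_0\|$, we can
choose $z$ so close to $x_0$ that $g(x)>0$. If $\langle v,x-z\rangle>0$, then for
all small $h$ we have $\|x-hv-z\|<\|x-z\|$, and so $x-hv\notin S$. For an even
kernel, dominated convergence gives
\[
\limsup_{h\to0}m_h(x)=\limsup_{h\to0}\int K(v)\,\mathbb{I}_S(x-hv)\,dv
\leq\int_{\langle v,x-z\rangle\leq0}K(v)\,dv=\frac12.
\]
By i), $\limsup_n\hat g_n(x)\leq g(x)/2$ a.s.
\end{proof}

\end{document}
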